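\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\seq}{\mathcal{S}eq}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gr}{\triangleleft}
\newcommand{\term}[1]{\textbf{\emph{#1}}}

\title{A Short Proof of the Classification of\\ Strong Sequences of Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dugan, Foissy and Yeats classified the strong sequences of rooted trees, those which satisfy a renormalization group equation of a given order whatever the Feynman rules. We give a short proof of their classification in all orders, including the existence of every family. In the first order case, a single linear equation replaces the nonlinear elimination and the long verifications of the original proof.
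\end{abstract}

\tableofcontents

\section{Introduction}

A sequence of linear combinations of rooted trees, together with a choice of Feynman rules, determines a Green function. When the sequence generates a Hopf subalgebra of the Connes--Kreimer Hopf algebra \cite{CK}, the dependence of this function on the energy scale is governed by an array of structure constants $\lambda_{i,j}$. Dugan, Foissy and Yeats \cite{DFY}, continuing \cite{Dugan}, related renormalization group equations of order $d$ to arrays that are polynomial of degree $d$ in $i$. Their main result classifies the corresponding \term{strong sequences}. In order zero these are the ladders and certain truncations of them, in order one there are five families, and in higher orders there are only scaled corollas.

Most of the work lies in order one. The proof in \cite[Section 5.2]{DFY} runs a nonlinear recursion as far as the seventh diagonal of the array, compares it with a second recursion, and factors the resulting equations. Separate lemmas deal with vanishing denominators. The families obtained are then checked case by case, with most of that calculation left to computer algebra.

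Our aim is a proof that can be checked by hand as it is read. We take the reciprocals of the slopes of the diagonals as unknowns, so that the equations become linear. We show that every solution is eventually a rational function of the index, and that this function has no poles. The polynomial solutions can be read off from the binomial theorem, which finds the families and verifies them at the same time. One comparison of degrees disposes of the vanishing denominators and of all the higher orders.

Several ingredients come from earlier work. The passage between sequences and arrays, the treatment of order zero, and the leading coefficient in Lemma~\ref{lem degree} are from \cite{DFY}. We reprove them here in shorter form. Reciprocal slopes were used by Chapoton \cite{Chapoton} for $\mathbb{Z}$-graded products with structure constants $i\,g(j)$. The linear equation is a cocycle condition of a well-studied kind \cite{FF,Fuchs,KCB}, although we use no results about cohomology. Apart from standard properties of the Connes--Kreimer Hopf algebra, the only theorem we quote is the description of the free pre-Lie algebra by Chapoton and Livernet \cite{CL}.

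Section~\ref{sec setup} fixes notation, Section~\ref{sec rge} recalls what a strong sequence is, and Section~\ref{sec arrays} reduces the problem to arrays. The classification is proved in Section~\ref{sec main}. Section~\ref{sec comments} explains its relation to the Witt algebra.

\section{Background and set up}\label{sec setup}

Throughout, $\K$ is a field of characteristic zero, and the indices $i,j,k$ are positive integers.

\subsection{Trees and sequences}

Let $V_n$ be the vector space with basis the non-plane rooted trees on $n$ vertices, let $V=\bigoplus_{n\geq1}V_n$, and write $\bullet$ for the tree with one vertex. The \term{Connes--Kreimer Hopf algebra} $H$ is the polynomial algebra on the rooted trees. A set $c$ of edges of a tree $t$ is an \term{admissible cut} if no path from the root contains two of them. Deleting $c$ leaves a tree $R^c(t)$ containing the root and a forest $P^c(t)$ formed by the other components. The coproduct is
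\[
\Delta t=t\otimes1+\sum_{m\geq0}\Delta_mt,\qquad
\Delta_mt=\sum_{\substack{c\text{ admissible}\\|c|=m}}P^c(t)\otimes R^c(t).
\]
Put $\delta=\Delta_1$. If $\pi:H\to V$ is the projection killing all forests that are not trees, then $\delta=(\pi\otimes\pi)\Delta$ on $V$. The operator $B_+$, which joins the components of a forest to a new root, satisfies
\begin{equation}\label{eq B}
\Delta B_+(h)=B_+(h)\otimes1+(\id\otimes B_+)\Delta h.
\end{equation}
The \term{ladders} are $\ell_n=B_+^n(1)$ and the \term{corollas} are $c_n=B_+(\bullet^{n-1})$.

\begin{defi}
$\seq$ is the set of sequences $(t_n)_{n\geq1}$ such that $t_1=\bullet$, $0\neq t_n\in V_n$ for all $n$, and $\K[t_1,t_2,\ldots]$ is a Hopf subalgebra of $H$.
\end{defi}

The projection $\pi$ maps this subalgebra onto the span of the $t_n$. Hence there are unique scalars $\lambda_{i,j}$ with
\begin{equation}\label{eq array}
\delta t_n=\sum_{i+j=n}\lambda_{i,j}\,t_j\otimes t_i\qquad(n\geq1).
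\end{equation}
They form the \term{array} of the sequence. Its $j$th \term{diagonal} is $(\lambda_{i,j})_{i\geq1}$, and its \term{row} $n$ consists of the entries with $i+j=n$.

\subsection{Feynman rules and Green functions}

\term{Feynman rules} are a morphism of Hopf algebras $\phi:H\to\K[L]$, with $L$ primitive. Let $\sigma(h)$ be the coefficient of $L$ in $\phi(h)$. Then $\sigma=\sigma\circ\pi$, and every linear form with this property occurs, by taking the convolution exponential $\phi=\exp_*(L\sigma)$.

For $(t_n)\in\seq$ put $\sigma_n=\sigma(t_n)$ and $Q_n=\phi(t_n)$. The \term{Green function} is $G=1+\sum_{n\geq1}Q_n(L)x^n$. Differentiate the identity $\phi(h)(L'+L)=\sum\phi(h^{(1)})(L')\,\phi(h^{(2)})(L)$ at $L'=0$, with $h=t_n$. By \eqref{eq array}, this gives
\begin{equation}\label{eq green}
\frac{\partial G}{\partial L}=\sum_j\sigma_jx^j+\sum_{i,j}\sigma_j\lambda_{i,j}\,Q_i\,x^{i+j}.
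\end{equation}

\section{Higher-order renormalization group equations}\label{sec rge}

Grouped by degree in $x$, a \term{renormalization group equation} of order at most $d$ has the form
\begin{equation}\label{eq rge}
\frac{\partial G}{\partial L}=\gamma_0(x)+\sum_jx^jg_j\Big(x\frac{\partial}{\partial x}\Big)G,
\end{equation}
where $\gamma_0\in\K[[x]]$ and the $g_j$ are polynomials of degree at most $d$. Its right side equals
\[
\gamma_0(x)+\sum_jg_j(0)x^j+\sum_{i,j}g_j(i)\,Q_i\,x^{i+j}.
\]
As in \cite{DFY}, we compare this with \eqref{eq green} term by term. The terms with no $Q_i$ determine $\gamma_0$, and the others require
\begin{equation}\label{eq termwise}
\sigma_j\lambda_{i,j}=g_j(i).
\end{equation}

\begin{defi}
An element of $\seq$ is a \textbf{strong $d$th order sequence} if, for all Feynman rules, \eqref{eq termwise} holds with polynomials $g_j$ of degree at most $d$, and $\deg g_1=d$ whenever $\sigma_1\neq0$.
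\end{defi}

Equivalently, there are polynomials $f_j\in\K[z]$ such that
\begin{equation}\label{eq strong}
\lambda_{i,j}=f_j(i),\qquad \deg f_j\leq d=\deg f_1.
\end{equation}
Indeed, for one direction choose Feynman rules with all $\sigma_j=1$, and for the other take $g_j=\sigma_jf_j$.

\begin{remark}
If $\sigma_1$ and all the $\lambda_{i,1}$ are nonzero, then \eqref{eq green} gives $\deg Q_i=i$, so \eqref{eq rge} by itself forces \eqref{eq termwise}. If some $\lambda_{i,1}$ vanishes, the $Q_i$ are linearly dependent, and the termwise comparison must be understood as part of the definition. This is the notion classified in \cite{DFY}: condition \eqref{eq strong} is recorded in Section 4.3 there and is the hypothesis of the classification in Section 5.
\end{remark}

\section{Sequences and $\Lambda$-arrays}\label{sec arrays}

Let $\Lambda$ be the set of arrays that satisfy the \term{pre-Lie relation}
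\begin{equation}\label{eq prelie}
\lambda_{i,j}\lambda_{i+j,k}-\lambda_{i,k}\lambda_{i+k,j}=(\lambda_{j,k}-\lambda_{k,j})\lambda_{i,j+k}
\end{equation}
and are \term{nondegenerate}, meaning that every row $n\geq2$ has a nonzero entry.

\begin{prop}\label{prop arrays}
The array of an element of $\seq$ lies in $\Lambda$. Conversely, for an array in $\Lambda$, the equations \eqref{eq array} have exactly one solution with $t_1=\bullet$ and $t_n\in V_n$, and this solution lies in $\seq$.
\end{prop}

An algebra is \term{pre-Lie} if $(u\gr v)\gr w-u\gr(v\gr w)$ is symmetric in $v$ and $w$. For trees $v,w$, let $v\gr w$ be the sum, over the vertices of $v$, of the trees obtained by attaching the root of $w$ as a child of that vertex. The theorem of Chapoton and Livernet \cite{CL} states that $(V,\gr)$ is the free pre-Lie algebra on the generator $\bullet$.

\begin{proof}
For trees $v,w$, let $\langle v,w\rangle$ be the number of isomorphisms $v\to w$. This defines a nondegenerate pairing on each $V_n$. For trees $v,w,t$ we have
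\[
\langle v\gr w,t\rangle=\langle w\otimes v,\delta t\rangle,
\]
since both sides count the choices of an edge $e$ of $t$ and of isomorphisms $w\to P^e(t)$ and $v\to R^e(t)$.

Given any array, let $E$ be the graded algebra with basis $e_1,e_2,\ldots$ and product $e_i\gr e_j=\lambda_{i,j}e_{i+j}$. The array lies in $\Lambda$ exactly when $E$ is pre-Lie and generated by $e_1$. The formula $\psi(v)=\langle v,t_n\rangle e_n$, for $v\in V_n$, identifies sequences having $t_1=\bullet$ and $t_n\in V_n$ with graded linear maps $\psi:V\to E$ sending $\bullet$ to $e_1$. By the displayed identity, \eqref{eq array} says that $\psi$ is multiplicative. Also, all $t_n$ are nonzero exactly when $\psi$ is onto. The freeness of $V$ therefore proves every assertion, except that the solution generates a Hopf subalgebra.

For this last point, let $W$ be the span of the $t_n$ and $A$ the algebra they generate. Write $\mu$ for the product of $H$, and let $D$ be the derivation of $H$ equal to $\mu\delta$ on $V$. By \eqref{eq array}, $\delta W\subseteq W\otimes W$ and $DA\subseteq A$. We use a dual form of the recursion of Oudom and Guin \cite{OG}:
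\[
(\mu\otimes\id)(\id\otimes\Delta_m)\delta=(m+1)\Delta_{m+1}+(D\otimes\id)\Delta_m.
\]
To see it, note that the left side deletes an edge $e$ of a tree $t$, and then an admissible cut $c$ of $R^e(t)$ with $m$ edges. Either $c\cup\{e\}$ is admissible, or $e$ is an edge of $P^c(t)$. These alternatives give the two terms on the right. Induction on $m$ now yields $\Delta_mW\subseteq A\otimes W$. Thus $A$ is a graded connected subbialgebra, and so a Hopf subalgebra.
\end{proof}

\section{Characterization of strong sequences}\label{sec main}

By Proposition~\ref{prop arrays}, we must find the arrays in $\Lambda$ of the form \eqref{eq strong}. For these, \eqref{eq prelie} amounts to the polynomial identities
\[
PL(j,k):\qquad f_j(z)f_k(z+j)-f_k(z)f_j(z+k)=\big(f_k(j)-f_j(k)\big)f_{j+k}(z).
\]
Both sides are antisymmetric in $j$ and $k$. Nondegeneracy in row $2$ says that $\lambda_{1,1}\neq0$.

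\subsection{Strong $0$th order sequences}

The series $1+\sum_{n\geq1}\ell_n$ is group-like in the graded completion of $H$. The homogeneous components $\omega_1,\omega_2,\ldots$ of its logarithm are therefore primitive, and $\pi(\omega_n)=\ell_n$. For $m\geq1$ and $b\neq0$, put
\[
Z_m(b)=B_+\big(\exp(\omega_1+\cdots+\omega_{m-1}+b\,\omega_m)\big).
\]

\begin{theo}\label{thm zero}
Up to the rescaling $t_n\mapsto a^{n-1}t_n$ with $a\neq0$, the strong $0$th order sequences are exactly the sequence of ladders and the sequences of homogeneous components of the series $Z_m(b)$.
\end{theo}

\begin{proof}
The $f_j$ are constants, $f_1\neq0$, and $PL(j,k)$ reads $(f_k-f_j)f_{j+k}=0$. If $f_k\neq f_1$, then $f_{k+1}=0\neq f_1$, and so all later terms vanish. Hence $(f_j)$ is a nonzero multiple of
\[
(1,1,1,\ldots)\qquad\text{or}\qquad(1,\ldots,1,b,0,0,\ldots),
\]
with $b\neq0$ in some position $m\geq1$. Conversely, these arrays lie in $\Lambda$, because $f_1\neq0$ and $f_j=f_k$ whenever $f_{j+k}\neq0$.

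The rescaling multiplies the array by $a$, and the ladders solve \eqref{eq array} for the first array. For the second, put $Y=\omega_1+\cdots+\omega_{m-1}+b\,\omega_m$ and $Z=Z_m(b)$. Since $e^Y$ is group-like, \eqref{eq B} gives $\Delta Z=Z\otimes1+e^Y\otimes Z$, so
\[
\delta Z=(\ell_1+\cdots+\ell_{m-1}+b\,\ell_m)\otimes Z.
\]
In degrees below $m$, the series $e^Y$ agrees with $1+\sum\ell_n$. The first $m$ components of $Z$ are thus $\ell_1,\ldots,\ell_m$, and the last display is \eqref{eq array}.
\end{proof}

\subsection{Strong $1$st order sequences}

\begin{theo}\label{thm one}
The arrays of the strong first order sequences are exactly the following. Here $a,b,p,q\in\K$, and each denominator is required to be nonzero for all $j\geq1$.
\begin{itemize}
\item \underline{Case A:} $\lambda_{i,j}=\dfrac{i}{pj+q}+b$, with $\lambda_{1,1}\neq0$.
\item \underline{Case A$_0$:} $\lambda_{i,1}=ai+b$ and $\lambda_{i,j}=b$ for $j\geq2$, with $ab(a+b)\neq0$.
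\item \underline{Case B:} $\lambda_{i,j}=\dfrac{i-2}{p}$ for $j\neq2$, and $\lambda_{i,2}=\dfrac{i-2}{q}$.
\item \underline{Case C:} $\lambda_{i,j}=\dfrac{i+2j}{pj+qj^3}$.
\item \underline{Case D:} $\lambda_{i,j}=\dfrac{i+j}{pj+qj^2}$.
\item \underline{Case E:} $\lambda_{i,1}=ai+b$ and $\lambda_{i,j}=0$ for $j\geq2$, with $a\neq0$ and $ai+b\neq0$ for all $i\geq1$.
\end{itemize}
\end{theo}

The letters are those of \cite{DFY}, where the families are written in terms of the slopes $a_1,a_2$ of the first two diagonals. For $a_2\neq0$, those formulas result from choosing $p,q$ so that the denominator is $1/a_1$ at $j=1$ and $1/a_2$ at $j=2$. For $a_2=0$, Case A of \cite{DFY} becomes A$_0$ or E, Cases C and D fall under E, and Case B is degenerate in row $3$.

The proof uses two lemmas. The first applies in every positive order.

\begin{lemma}\label{lem degree}
Suppose that polynomials $f_j$ satisfy all $PL(j,k)$, and that $\deg f_j\leq d=\deg f_1$ with $d\geq1$. If $k\geq2$ and $f_k\neq0$, then
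\[
f_k(1)\neq f_1(k),\qquad f_{k+1}\neq0,\qquad \deg f_{k+1}=\deg f_k+d-1.
\]
\end{lemma}

\begin{proof}
Let $e=\deg f_k$. The left side of $PL(1,k)$ is
\[
f_1(z)\big(f_k(z+1)-f_k(z)\big)-f_k(z)\big(f_1(z+k)-f_1(z)\big).
\]
It has degree at most $d+e-1$. Its coefficient in that degree is $e-kd$ times the product of the leading coefficients of $f_1$ and $f_k$, which is nonzero because $e\leq d<kd$. Comparison with the right side gives all three claims.
\end{proof}

The second lemma solves the linear equation to which the theorem will be reduced.

\begin{lemma}\label{lem linear}
Let $r_j=\alpha+\beta j$, with $r_1\neq-1$. A sequence $(u_j)_{j\geq1}$ in $\K$ satisfies
\begin{equation}\label{eq u}
(j-k)u_{j+k}=(j+r_k)u_j-(k+r_j)u_k\qquad(j,k\geq1)
\end{equation}
if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $u$ is a constant multiple of $r$;
\item[(ii)] $\alpha=0$ and $u_j=pj+qj^n$ for some $p,q$, where $(\beta,n)$ is $(0,0)$, $(1,2)$ or $(2,3)$;
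\item[(iii)] $r_j=-2$ for all $j$, and $u_j$ takes the same value for all $j\neq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\underline{Step 1:} \emph{a solution agrees with a polynomial for large $j$.}
Write $\equiv$ for equality up to a polynomial function of $j$. Using \eqref{eq u} twice with $k=1$, and once with $k=2$, we get
\[
j(j-1)u_{j+2}\equiv(j+r_1)(j+r_1+1)u_j,\qquad (j-2)u_{j+2}\equiv(j+r_2)u_j.
\]
Therefore
\[
\big[\,j(j-1)(j+r_2)-(j-2)(j+r_1)(j+r_1+1)\,\big]u_j\equiv0.
\]
The polynomial in brackets takes the values $2r_1(r_1+1)$ at $0$ and $(r_1+1)(r_1+2)$ at $1$. Since $r_1\neq-1$, it is not zero. So $u_j=U(j)$ for all large $j$, where $U$ is a rational function. The equation
\begin{equation}\label{eq U}
(y-z)U(y+z)=(y+\alpha+\beta z)U(y)-(z+\alpha+\beta y)U(z)
\end{equation}
holds for all large integers $y,z$, and hence identically.

Suppose that $U$ has a pole $\rho$ in an algebraic closure of $\K$. Fix an integer $z$ such that $2z\neq\rho$ and neither $z$ nor $\rho-z$ is a pole. Then the left side of \eqref{eq U} has a pole at $y=\rho-z$ and the right side does not. So $U$ is a polynomial.

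\smallskip
\underline{Step 2:} \emph{the polynomial solutions of \eqref{eq U}.}
The polynomial $U(z)=\alpha+\beta z$ is a solution, since both sides then equal $yU(y)-zU(z)$. For any polynomial solution, setting $z=0$ gives
\[
\alpha\,U(y)=(\alpha+\beta y)\,U(0).
\]
Thus, if $\alpha\neq0$, the polynomial solutions are exactly those in (i).

If $\alpha=0$, then \eqref{eq U} splits by total degree. So $U$ is a solution exactly when each monomial $z^n$ occurring in it satisfies
\[
(y-z)(y+z)^n-y^{n+1}+z^{n+1}=\beta\,(y^nz-yz^n).
\]
For $n=0,1,2,3$, the left side is respectively
\[
0,\qquad0,\qquad y^2z-yz^2,\qquad2(y^3z-yz^3).
\]
Hence $n=1$ is always allowed, while $n=0,2,3$ are allowed exactly when $\beta=0,1,2$, respectively. For $n\geq4$, the coefficient of $y^{n-1}z^2$ is $\binom n2-n\neq0$ on the left and $0$ on the right. This gives (ii) if $\beta\in\{0,1,2\}$, and (i) otherwise.

\smallskip
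\underline{Step 3:} \emph{small $j$.}
The difference $v_j=u_j-U(j)$ is a finitely supported solution of \eqref{eq u}. Suppose that $v_m\neq0$. Taking $j=m$ and $k$ large gives $(m+r_k)v_m=0$, so $r$ is constant with value $-m$. It follows that $m\neq1$ and that $v$ is supported at $m$ alone. Now $(j,k)=(m-1,1)$ gives $(m-2)v_m=0$, so $m=2$. By Step 2, $U$ is constant, and we are in case (iii).

Conversely, if $r$ is constant with value $-2$, then $u_2$ occurs in \eqref{eq u} only with coefficient zero. It can therefore be changed freely in a constant solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm one}]
If $f_j=0$ for all $j\geq2$, then every $PL(j,k)$ holds, and nondegeneracy says that $f_1(i)\neq0$ for all $i\geq1$. This is Case E.

For any other first order array in $\Lambda$, let $m\geq2$ be least with $f_m\neq0$. If $m\geq3$, then $PL(1,m-1)$ gives $f_1(m-1)=0$, so that row $m$ vanishes. Hence $f_2\neq0$.

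It remains to find the nondegenerate solutions of $PL$ with $f_2\neq0$. For any solution with $f_2\neq0$, Lemma~\ref{lem degree} shows that $f_2,f_3,\ldots$ are nonzero and have a common degree. It also shows that $\lambda_{1,k}\neq\lambda_{k,1}$ for $k\geq2$, so nondegeneracy reduces to $\lambda_{1,1}\neq0$.

Suppose the common degree is $0$. For $j,k\geq2$, the relation $PL(j,k)$ says that $f_j=f_k$; call this value $b\neq0$. Writing $f_1=az+b'$, the relations $PL(1,k)$ for $k\geq2$ read $-abk=(b-ak-b')b$, that is, $b'=b$. We obtain exactly Case A$_0$.

Suppose the common degree is $1$, and write $f_j(z)=(z+r_j)/u_j$ with $u_j\neq0$. Multiplied by $u_ju_k$, the relation $PL(j,k)$ becomes
\[
(j-k)z+jr_j-kr_k=\frac{(j+r_k)u_j-(k+r_j)u_k}{u_{j+k}}\,(z+r_{j+k}).
\]
Comparing coefficients, this is equivalent to \eqref{eq u} together with
\[
(j-k)r_{j+k}=jr_j-kr_k.
\]
Every sequence $r_j=\alpha+\beta j$ satisfies the last equation. There are no other solutions, since the case $k=1$ determines $r$ from $r_1$ and $r_2$. The condition $\lambda_{1,1}\neq0$ is $r_1\neq-1$.

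The arrays we seek are therefore exactly $\lambda_{i,j}=(i+r_j)/u_j$, with $(r,u)$ as in Lemma~\ref{lem linear} and no $u_j$ equal to zero. Alternative (i) is Case A with $b\neq0$. The three possibilities in (ii) are, in order, Case A with $b=0$, Case D and Case C. Alternative (iii) is Case B.
\end{proof}

\subsection{Strong $2$nd order and higher}

\begin{theo}\label{thm high}
For $d\geq2$, the strong $d$th order sequences are exactly the scaled corollas
\[
t_n=\frac{f(1)f(2)\cdots f(n-1)}{(n-1)!}\,c_n,
\]
where $f$ is a polynomial of degree $d$ with no positive integer root.
\end{theo}

\begin{proof}
If $f_k\neq0$ for some $k\geq2$, then Lemma~\ref{lem degree} makes the degrees of $f_k,f_{k+1},\ldots$ strictly increasing, although they are bounded by $d$. So $f_k=0$ for all $k\geq2$. Such an array satisfies every $PL(j,k)$, and it is nondegenerate exactly when $f=f_1$ has no positive integer root. Since $\delta c_{n+1}=n\,c_1\otimes c_n$, the displayed sequence satisfies $\delta t_{n+1}=f(n)\,t_1\otimes t_n$, which is \eqref{eq array} for this array.
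\end{proof}

The same formula with $\deg f=1$ gives the sequences of Case E.

\section{Comments on the linear equation}\label{sec comments}

Let $L_1$ be the positive part of the Witt algebra, with basis $(X_j)_{j\geq1}$ and bracket $[X_k,X_j]=(j-k)X_{j+k}$. It acts on a module of tensor densities by $X_k\cdot w_j=(j+\alpha+\beta k)w_{j+k}$. Equation \eqref{eq u} says that $X_j\mapsto u_jw_j$ is a $1$-cocycle. The solution $u=r$ is the coboundary of a vector $w_0$ of degree zero, and the monomials in Lemma~\ref{lem linear}(ii) correspond to the classical differential cocycles of low order. The homology of $L_1$ with such coefficients was studied in far greater generality by Feigin and Fuchs \cite{FF,Fuchs}.

Kong, Chen and Bai \cite{KCB} used these modules to classify the graded pre-Lie structures on the full Witt algebra. Their argument, like that of \cite{Chapoton}, relies on basis elements of degree zero and of negative degree, which a sequence of trees does not provide. Step 1 of Lemma~\ref{lem linear} makes up for their absence: once the solution is known to be eventually polynomial, that polynomial can be evaluated at zero.

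\begin{thebibliography}{99}

\bibitem{Chapoton}
F.~Chapoton, \emph{Classification of some simple graded pre-Lie algebras of growth one}, arXiv:math/0209105.

\bibitem{CL}
F.~Chapoton and M.~Livernet, \emph{Pre-Lie algebras and the rooted trees operad}, Internat. Math. Res. Notices (2001), no.~8, 395--408.

\bibitem{CK}
A.~Connes and D.~Kreimer, \emph{Hopf algebras, renormalization and noncommutative geometry}, Comm. Math. Phys. \textbf{199} (1998), 203--242.

\bibitem{Dugan}
W.~T. Dugan, \emph{Sequences of trees and higher-order renormalization group equations}, MMath thesis, University of Waterloo, 2019.

\bibitem{DFY}
W.~T. Dugan, L.~Foissy and K.~Yeats, \emph{Sequences of trees and higher-order renormalization group equations}, arXiv:2209.06576.

\bibitem{FF}
B.~L. Feigin and D.~B. Fuchs, \emph{Homology of the Lie algebra of vector fields on the line}, Funct. Anal. Appl. \textbf{14} (1980), 201--212.

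\bibitem{Fuchs}
D.~B. Fuchs, \emph{Cohomology of infinite-dimensional Lie algebras}, Consultants Bureau, New York, 1986.

\bibitem{KCB}
X.~Kong, H.~Chen and C.~Bai, \emph{Classification of graded left-symmetric algebra structures on Witt and Virasoro algebras}, arXiv:0706.4229.

\bibitem{OG}
J.-M. Oudom and D.~Guin, \emph{On the Lie enveloping algebra of a pre-Lie algebra}, J. K-Theory \textbf{2} (2008), 147--167.

\end{thebibliography}

\end{document}
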